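# Filter dichotomy with a Luzin set, and the additivity of Menger's property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the filter dichotomy is consistent with the existence of a Luzin set. In particular, it does not imply $\mathfrak u<\mathfrak g$. More generally, we obtain a strict infinite hierarchy of principles between the two. In one of our models $\max\{\mathfrak b,\mathfrak g\}<\operatorname{add}(\mathrm{Menger})$, which solves a problem of Tsaban.

## 1. Introduction

A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost subsets and, for every partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. The least number of groupwise dense families with empty intersection is $\mathfrak g$. Restricting to families closed under finite unions gives $\mathfrak g_f$. The least size of a base of a nonprincipal ultrafilter is $\mathfrak u$.

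The *filter dichotomy* FD says that every filter containing the cofinite sets has a finite-to-one image that is either the cofinite filter or an ultrafilter.

### Previous results

Blass and Laflamme [3] proved that $\mathfrak u<\mathfrak g$ implies FD, which in turn implies near coherence of filters (NCF). The inequality $\mathfrak u<\mathfrak g$ is equivalent to the semifilter trichotomy [2, 6]. Blass [1] asked in 1989 whether the two implications reverse.

- Mildenberger and Shelah [10] proved that NCF does not imply FD.
- Mildenberger [7] proved that FD together with $\mathfrak u<\mathfrak s$ implies $\mathfrak u<\mathfrak g$.
- Brendle [5] proved the consistency of $\mathfrak g<\mathfrak g_f$. His model is a finite support extension, in which FD fails.
- The consistency of FD with $\mathfrak u\ge\mathfrak g$ was announced in Mildenberger's 2013 preprint [8]. I know of no published version. I recall that it was withdrawn, but have not confirmed this. Nothing here depends on it, and both theorems below go beyond its announced result.

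Let $\operatorname{add}(\mathrm{Menger})$ be the least number of Menger subsets of $\omega^\omega$ whose union is not Menger. Zdomskyy [16] (see also [13]) obtained the bound $\max\{\mathfrak b,\mathfrak g\}\le\operatorname{add}(\mathrm{Menger})$. He also proved that under $\mathfrak u<\mathfrak g$ every Menger set is Scheepers and every Rothberger set is Hurewicz. Tsaban [12, Problem 2.10] asked whether the bound can be strict. I know of no earlier solution.

### New results

For $k\ge1$, let $\mathfrak g_k$ be the least size of a collection of groupwise dense families such that no infinite set is covered by $k$ members of each family. Then
$$\mathfrak g=\mathfrak g_1\le\mathfrak g_2\le\dots\le\mathfrak g_f\le\mathfrak c .$$

Given a sequence $\langle c_\beta:\beta<\omega_1\rangle$ in $2^\omega$ and a finite $t\subseteq\omega_1$, write $c_t$ for the tuple $(c_\beta)_{\beta\in t}$, listed in increasing order of indices. Call the sequence *$n$-Luzin* if for every dense open $U\subseteq(2^\omega)^n$ there is $\delta<\omega_1$ with $c_t\in U$ for all $t\in[\omega_1\setminus\delta]^n$. Such a sequence is $j$-Luzin for $1\le j\le n$, and its range is a Luzin set.

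**Theorem A.** For each $n\ge1$ it is consistent, relative to ZFC, that FD holds, there is an $n$-Luzin sequence, and
$$\mathfrak u=\mathfrak g_n=\aleph_1<\mathfrak g_{n+1}=\mathfrak g_f=\mathfrak d=\mathfrak c=\aleph_2 .$$

**Theorem B.** In the model for $n=1$,
$$\mathfrak b=\mathfrak g=\aleph_1<\operatorname{add}(\mathrm{Menger})=\aleph_2,$$
and every Menger subset of $\omega^\omega$ is Scheepers.

Thus the principles $\mathfrak u<\mathfrak g_k$ become strictly weaker as $k$ grows, and FD implies none of them. A Luzin set is Rothberger and not Hurewicz, so FD cannot replace $\mathfrak u<\mathfrak g$ in Zdomskyy's theorem on Rothberger sets.

### Method

We start from the idea that Mildenberger and Shelah [9] used for $\mathfrak g<\operatorname{cf}(\mathrm{Sym}(\omega))$. They keep $\mathfrak g$ small with a Luzin-type witness made of Cohen reals. They preserve the witness by replacing a proper forcing with a subforcing assembled from countable pieces.

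Their witness controls all finite unions, so it also keeps $\mathfrak g_f$ small. Ours controls only $n$-tuples. We also apply the thinning to a whole iteration at once: a condition is a statement about a sequence of unbounded reals that some countable forcing can make true.

The Borel description of iterations follows the viewpoint of [15]. The "promises" below are related to Shelah's oracle chain condition [11, Ch. IV]. Section 4 refines Blass's argument that Miller reals enter groupwise dense families [1].

Besides standard forcing theory, the construction uses one theorem.

**Blass–Shelah [4].** After a countable support iteration of Miller forcing over a model of CH, every ground model P-point generates an ultrafilter.

## 2. Admissible sequences

Let $\mathcal N$ be the space of strictly increasing functions $\omega\to\omega$. For a countable set $a$ of ordinals, put $X_a=\mathcal N^a$. We write $x|\gamma$ for $x|(a\cap\gamma)$. Borel sets are identified with their codes.

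A point $x\in X_a$ is *admissible over* a model $W$ if, for every $\gamma\in a$, no function in $W[x|\gamma]$ eventually dominates $x_\gamma$. It suffices to exclude pointwise domination.

**Fact 2.1.** Suppose $W_0\subseteq W_1$, the function $f\in W_1$ is unbounded over $W_0$, and $H$ is generic over $W_1$ for a forcing in $W_0$. Then $f$ is unbounded over $W_0[H]$.

*Proof.* Suppose $p$ forces over $W_1$ that $f\le\dot g$, where $\dot g\in W_0$. Let $g'(m)$ be the least value that some extension of $p$ forces on $\dot g(m)$. Then $g'\in W_0$ and $f\le g'$. ∎

### Quotients

Let $\dot x$ be a name, for some forcing in $W$, for a point of $X_a$ admissible over $W$. Let $\mathbb B$ be the complete Boolean algebra generated by $\dot x$. Let $\mathbb B_\gamma$ be the complete subalgebra generated by $\dot x|\gamma$, with projection $\pi_\gamma:\mathbb B\to\mathbb B_\gamma$.

In $W$, take a countable elementary submodel of a large $H(\theta)$ containing these objects, and let $M$ be its transitive collapse. From now on the same letters denote the collapsed objects. Inside $M$ the set $a$ is replaced by its order type, but we keep the original names of the coordinates.

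For an $M$-generic ultrafilter $F$ on $\mathbb B_\alpha$ and $\gamma\ge\alpha$, put
$$\mathbb B_\gamma/F=\{e\in\mathbb B_\gamma:\pi_\alpha(e)\in F\}.$$
This poset is countable. We use two facts about it.

**(Q1)** Every dense open $D\subseteq\mathbb B_\gamma$ in $M$ has dense intersection with $\mathbb B_\gamma/F$. A directed subset of $\mathbb B_\gamma/F$ meeting all these sets generates an $M$-generic ultrafilter extending $F$.

**(Q2)** If $\alpha\in a$, $\gamma>\alpha$ and $e\in\mathbb B_\gamma/F$, then there is a finite sequence $s$ such that $e\wedge[\![s^\frown k\subseteq\dot x_\alpha]\!]\in\mathbb B_\gamma/F$ for infinitely many $k$.

The first is standard. If the second failed, the possible initial segments of $\dot x_\alpha$ below $e$ would form a finitely branching tree in $M[F]$. This would contradict admissibility.

**Lemma 2.2 (transfer).** Let $\eta<\omega_1^W$, and let $B\subseteq X_\eta$ be a Borel set coded in $W$. Suppose that in some forcing extension of $W$ the set $B$ has a point admissible over $W$. If $d\in X_\eta$ is admissible over $W$ and lies in a forcing extension of $W$, then $B$ has such a point in $W[d]$.

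*Proof.* Take a name $\dot x$ for an admissible point of $B$, and form $M$ as above with $B\in M$. Fix in $W$ an enumeration of $M$ and cofinal $\omega$-sequences in the limit ordinals $\le\eta$. All choices below are the first possible ones.

By recursion on $\gamma\le\eta$ we describe a procedure. Its input is an ordinal $\alpha\le\gamma$, an $M$-generic $F_\alpha\in W[d|\alpha]$ on $\mathbb B_\alpha$, and some $e\in\mathbb B_\gamma/F_\alpha$. Its output is an $M$-generic $F_\gamma\supseteq F_\alpha\cup\{e\}$ on $\mathbb B_\gamma$ such that:

- for $\alpha\le\beta\le\gamma$, the filter $F_\gamma\cap\mathbb B_\beta$ is computed absolutely from the input and $d|\beta$;
- for $\alpha\le\beta<\gamma$, the resulting $x_\beta$ is unbounded over $W[d|\beta]$.

The case $\alpha=\gamma$ is trivial.

Let $\gamma=\beta+1>\alpha$. First obtain $F_\beta$ containing $\pi_\beta(e)$. List the dense open subsets of $\mathbb B_\gamma$ in $M$ as $D_0,D_1,\dots$. By (Q1) and (Q2), choose $e_s\in\mathbb B_\gamma/F_\beta$ and $m_s\in\omega$, for $s\in\omega^{<\omega}$, with
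$$e_\emptyset=e,\qquad e_{s^\frown k}\in D_{|s|},\qquad e_{s^\frown k}\le e_s\wedge[\![\dot x_\beta(m_s)>k]\!].$$
This system lies in $W[d|\beta]$. Let $F_\gamma$ be generated by $\{e_{d_\beta|j}:j<\omega\}$.

If $x_\beta\le f\in W[d|\beta]$, then $d_\beta(j)<f(m_{d_\beta|j})$ for all $j$. Then $d_\beta$ is a branch of a finitely branching tree in $W[d|\beta]$, contrary to the admissibility of $d$.

Let $\gamma>\alpha$ be a limit, with $\alpha=\gamma_0<\gamma_1<\cdots$ cofinal in it. Put $e_0=e$. Given $F_{\gamma_j}$ and $e_j\in\mathbb B_\gamma/F_{\gamma_j}$, choose $e_{j+1}\le e_j$ in this quotient and in the $j$th dense open subset of $\mathbb B_\gamma$ from $M$. Apply the procedure to obtain $F_{\gamma_{j+1}}\ni\pi_{\gamma_{j+1}}(e_{j+1})$. The $e_j$ generate the required $F_\gamma$.

Run the procedure from $0$ to $\eta$. It gives $x\in B$ with $x|\beta\in W[d|\beta]$ for all $\beta\le\eta$. Hence $x$ is admissible. ∎

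**Corollary 2.3.** Suppose $W\models\mathrm{CH}$, the set $B$ is as in Lemma 2.2, and $h:X_\eta\to\mathcal P(\omega)$ is a Borel function coded in $W$. There is an infinite $A\in W$ with the following property. Whenever $d$ is generic over $W$ for the finite support product of $\eta$ Cohen forcings, $W[d]$ contains a point $x\in B$, admissible over $W$, such that $A\subseteq h(x)$ or $A\cap h(x)=\emptyset$.

*Proof.* The generic sequence of the Miller iteration of length $\eta$ is admissible. By Lemma 2.2, that extension contains an admissible $x\in B$. By the Blass–Shelah theorem, some infinite $A\in W$ is contained in $h(x)$ or disjoint from it.

Now apply Lemma 2.2 to the Borel set
$$\{x\in B: A\subseteq h(x)\text{ or }A\cap h(x)=\emptyset\},$$
viewing the Cohen sequence $d$ as an admissible point of $X_\eta$. ∎

## 3. The forcing

Fix $n\ge1$. Let $V=V_0[\langle c_\beta:\beta<\omega_1\rangle]$ be obtained by adding $\omega_1$ Cohen reals to a model $V_0$ of GCH. Put $V_\delta=V_0[\langle c_\beta:\beta<\delta\rangle]$. All these models satisfy GCH, and:

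- every hereditarily countable set of $V$ is hereditarily countable in some $V_\delta$ with $\delta<\omega_1$;
- for finite $t\subseteq\omega_1\setminus\delta$, the tuple $c_t$ is Cohen over $V_\delta$;
- for every $j$ and $\delta$, the set $\{c_t:t\in[\omega_1\setminus\delta]^j\}$ is dense in $(2^\omega)^j$.

A *Cohen extension* is an extension of $V$ by a countable forcing. An extension of a Cohen extension by a countable forcing is again a Cohen extension. Quantification over Cohen extensions abbreviates the corresponding forcing statement in $V$. "Admissible" now means admissible over $V$.

A *box* is a product of basic clopen subsets of $2^\omega$. The space $(2^\omega)^0$ has one point and one box.

### Conditions

An *open assignment* $U$ on $X_a$ is a family of Borel sets $B_O\subseteq X_a$, indexed by the boxes $O\subseteq(2^\omega)^n$. Put $U(x)=\bigcup\{O:x\in B_O\}$.

A *requirement* $p\in V$ consists of:

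- a countable *support* $a_p\subseteq\omega_2$;
- a Borel set $B_p\subseteq X_{a_p}$;
- countably many *promises* $(U,\varepsilon)$, where $U$ is an open assignment on $X_{a_p}$ and $\varepsilon<\omega_1$.

A sequence $x$ whose domain includes $a_p$ *satisfies* $p$ if $x|a_p\in B_p$ and, for every promise $(U,\varepsilon)$ of $p$,
$$c_t\in U(x|a_p)\quad\text{for all }t\in[\omega_1\setminus\varepsilon]^n .$$
So a requirement is a conjunction of at most $\aleph_1$ Borel statements coded in $V$. We regard a Borel set as a requirement without promises. The conjunction $p\wedge q$ is a requirement with support $a_p\cup a_q$.

A *realization* of $p$ is an admissible $x\in X_{a_p}$ that lies in a Cohen extension and satisfies $p$.

**Definition.** $\mathbb P$ is the set of requirements that have a realization. Put $q\le p$ if $a_q\supseteq a_p$ and every realization of $q$ satisfies $p$. Let $\mathbb P_\gamma=\{p\in\mathbb P:a_p\subseteq\gamma\}$.

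Restrictions of admissible sequences to sets in $V$ are admissible. Hence $\le$ is transitive, and $p,q$ are compatible exactly when $p\wedge q\in\mathbb P$.

Supports can be enlarged freely. Fill the new coordinates of a realization with mutually generic Cohen reals, and apply Fact 2.1.

Say that $p$ *entails* a Borel set $B\subseteq X_b$ if $b\subseteq a_p$ and $x|b\in B$ for every realization $x$ of $p$. If $p$ entails $\bigcup_iB_i$, then some $p\wedge B_i$ is a condition.

Consequently a generic filter $G$ determines a sequence $x^G\in\mathcal N^{\omega_2}$, whose values are those entailed by members of $G$. Induction on Borel codes gives, for $B\subseteq X_b$ coded in $V$,
$$x^G|b\in B\iff\text{some }p\in G\text{ entails }B. \tag{1}$$
The union step uses the preceding observation. For complements, densely many conditions entail $B$ or its complement, and compatible conditions cannot disagree.

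It follows that, when $b\subseteq a_p$,
$$p\Vdash x^G|b\in B\iff p\text{ entails }B. \tag{2}$$
In particular, $x^G$ satisfies every member of $G$.

The same induction applies when $N\prec H(\chi)$ is countable and $g$ is $V$-generic for $\mathbb P\cap N$. It gives a point $x^g\in X_{N\cap\omega_2}$ for which (1) holds for all codes in $N$. Here and below, $\chi$ is large and submodels of $H(\chi)$ contain $\mathbb P$ and $\langle c_\beta:\beta<\omega_1\rangle$.

### Frames

Let $Q$ be a countable forcing, and let $\dot x$ be a $Q$-name for an admissible point of $X_a$. After renaming, these objects are hereditarily countable in some $V_\delta$. Over $V_\delta$, the name $\dot x$ is forced to be admissible over $V_\delta$.

Form $M$ and the algebras $\mathbb B_\gamma$ as in Section 2, with $W=V_\delta$ and $\langle c_\beta:\beta<\delta\rangle\in M$. We call these data a *frame* on $a$.

Any prescribed hereditarily countable parameters can be put into $M$ by taking $\delta$ large. A frame *contains* a requirement $p$ if $a_p\subseteq a$, the renamed $p$ is hereditarily countable in $M$, and $\varepsilon\le\delta$ for all its promises $(U,\varepsilon)$. For Borel sets $B$ coded in $M$, the statement $\Vdash_Q\dot x\in B$ is absolute between $M$ and $V$.

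Since $Q$ is ccc, each element of $\mathbb B_\gamma$ has the form $[\![\dot x|\gamma\in B]\!]$ for a Borel set $B$ coded in $M$. Call $z\in X_{a\cap\gamma}$, in any extension of $V$, *generic* if it avoids all such $B$ of Boolean value $0$.

As usual, generic points correspond exactly to $M$-generic ultrafilters on $\mathbb B_\gamma$, through
$$F_z=\{[\![\dot x|\gamma\in B]\!]:z\in B\}.$$
We write $\mathbb B/z$ for $\mathbb B/F_z$. For fixed $e$, the statement $e\in\mathbb B/z$ is Borel in $z$.

Call $z$ *good* if it is generic and $c_t$ is Cohen over $M[z]$ for every $t\in[\omega_1\setminus\delta]^n$.

Goodness is expressed by a requirement $\Gamma_\gamma$ with support $a\cap\gamma$. Its Borel part is the set of generic points. For each $\mathbb B_\gamma$-name $\dot U\in M$ for a dense open subset of $(2^\omega)^n$, it has the promise $(U,\delta)$ in which $B_O$ represents $[\![O\subseteq\dot U]\!]$. Write $\Gamma$ for the requirement expressing goodness on all of $a$.

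If $g$ is $Q$-generic over $V$, the product lemma shows that each $c_t$ with $t\subseteq\omega_1\setminus\delta$ is Cohen over $V_\delta[g]$. So $\dot x$ and its initial segments are forced to be good. Therefore $\Gamma$ and all $\Gamma_\gamma$ belong to $\mathbb P$.

**Lemma 3.1.** If a frame contains $p$, there is a Borel set $S(p)\subseteq X_a$ coded in $M$ such that every point satisfying $p$ lies in $S(p)$, and every good point of $S(p)$ satisfies $p$.

*Proof.* Put $x\in S(p)$ if $x|a_p\in B_p$ and, for every promise $(U,\varepsilon)$, every $j\le n$ and every $s\in[\delta\setminus\varepsilon]^j$, the open set
$$\{v\in(2^\omega)^{n-j}:(c_s,v)\in U(x|a_p)\}$$
is dense. This is a Borel statement coded in $M$.

If $x$ satisfies $p$, each displayed set contains all $c_t$ with $t\in[\omega_1\setminus\delta]^{n-j}$, so it is dense. Conversely, if $x\in S(p)$ is good, each displayed set is dense open and coded in $M[x]$, so it contains all these $c_t$. ∎

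A *frame for* $p\in\mathbb P$ is a frame on $a_p$ that contains $p$ and whose name $\dot x$ is forced to realize $p$. Every condition has one. In such a frame every generic point lies in $S(p)$. Hence **every good point satisfies $p$**, and $\Gamma\le p$.

**Lemma 3.2 (extension).** Fix a frame on $a$, an ordinal $\alpha<\omega_2$, and a countable $b\in V$ with $a\cap\alpha\subseteq b\subseteq\alpha$. Let $y\in X_b$ be admissible and lie in a Cohen extension $K$. Suppose $z=y|(a\cap\alpha)$ is good and $e\in\mathbb B/z$. Then a further Cohen extension contains a good $x\in X_a$ extending $z$ such that $e\in F_x$ and $y\cup x$ is admissible.

*Proof.* Force over $K$ with the countable poset $\mathbb B/z$ below $e$. By (Q1) we obtain a generic point $x$ extending $z$.

Let $t\in[\omega_1\setminus\delta]^n$. The tuple $c_t$ is Cohen over $M[z]$, and our filter is generic over $M[z][c_t]$. By the product lemma, $c_t$ is Cohen over $M[x]$. So $x$ is good.

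Let $\gamma\in a\setminus\alpha$. The map $\pi_\gamma:\mathbb B/z\to\mathbb B_\gamma/z$ is a projection, so $F_x$ is generic over $K[x|\gamma]$ for $\mathbb B/(x|\gamma)$. By (Q2), below every condition of this quotient some $\dot x_\gamma(m)$ has infinitely many possible values. Thus $x_\gamma$ is unbounded over $K[x|\gamma]$, which includes $V[(y\cup x)|\gamma]$. ∎

**Lemma 3.3 (projection).** For $p\in\mathbb P$ and $\gamma<\omega_2$ there are $\rho\in\mathbb P_\gamma$ and $m<\omega$ such that
$$\rho'\wedge p\wedge\text{“}x_\gamma(m)>k\text{”}\in\mathbb P$$
for all $\rho'\le\rho$ in $\mathbb P_\gamma$ and all $k<\omega$.

*Proof.* We may assume $\gamma\in a_p$. Take a frame for $p$. Let $\Phi_m(z)$ be the Borel statement that $[\![\dot x_\gamma(m)>k]\!]\in\mathbb B/z$ for all $k$.

By (Q2), every generic $z\in X_{a_p\cap\gamma}$ satisfies some $\Phi_m$. So $\rho=\Gamma_\gamma\wedge\Phi_m$ is a condition for some $m$. Given $\rho'$ and $k$, apply Lemma 3.2 to a realization of $\rho'$, with $e=[\![\dot x_\gamma(m)>k]\!]$. ∎

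**Corollary 3.4.** Let $Q$ be either $\mathbb P$ or $\mathbb P\cap N$, where $N\prec H(\chi)$ is countable. Let $g$ be $Q$-generic over $V$. Then $x^g_\gamma$ is unbounded over $V[x^g|\gamma]$ for every $\gamma$ in the domain of $x^g$.

*Proof.* By elementarity, Lemma 3.3 holds within $Q$. Since compatibility is witnessed by conjunction, $Q_\gamma=Q\cap\mathbb P_\gamma$ is a regular suborder of $Q$. Also $x^g|\gamma\in V[g\cap Q_\gamma]$.

Suppose $p$ forces $x^g_\gamma\le\dot f$ for a $Q_\gamma$-name $\dot f$. Take $\rho\in Q_\gamma$ and $m$ from Lemma 3.3, and extend $\rho$ in $Q_\gamma$ to decide $\dot f(m)$. The lemma now gives a contradiction. ∎

### Preservation

**Lemma 3.5.** $\mathbb P$ is proper. For every name $\tau$ for a subset of $\omega$, there are densely many $q$ for which some Borel function $h\in V$ satisfies $q\Vdash\tau=h(x^G|a_q)$.

*Proof.* Let $N\prec H(\chi)$ be countable with $p,\tau\in N$. Put $Q=\mathbb P\cap N$ and $a=N\cap\omega_2$. Let $g\ni p$ be $Q$-generic over $V$. Then $V[g]$ is a Cohen extension, and $x^g$ is admissible by Corollary 3.4.

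We claim that $x^g$ satisfies every $q\in g$. The Borel part follows from (1). Let $(U,\varepsilon)$ be a promise of $q$, with Borel sets $B_O$. Let $t\in[\omega_1\setminus\varepsilon]^n$, not necessarily in $N$.

Any $q'\le q$ in $Q$ has a realization, and this realization keeps the promise. So $q'\wedge B_O$ is a condition for some box $O\ni c_t$. This condition belongs to $N$. By genericity over $V$, we get $c_t\in U(x^g|a_q)$. This proves the claim.

Take a frame for the forcing $Q$ below $p$ and the name of $x^g$. Arrange that it contains all $q\in Q$, and that $M$ contains renamed enumerations of all the sets $D\cap N$ with $D\in N$ dense in $\mathbb P$.

By the claim, $x^g$ is forced into $S(p)$ and into $\bigcup_{q\in D\cap N}S(q)$ for each such $D$. These sets are coded in $M$. By Lemma 3.1, every good point therefore satisfies $p$ and some member of each $D\cap N$.

In particular $\Gamma\le p$. If $p'\le\Gamma$, a realization of $p'$ satisfies some $q\in D\cap N$, so $p'$ and $q$ are compatible. Thus $\Gamma$ is $(N,\mathbb P)$-generic.

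Define
$$h(x)=\{m: x\in S(q)\text{ for some }q\in Q\text{ forcing }m\in\tau\}.$$
Let $p'\le\Gamma$ have a realization $y$, and let $m<\omega$. Then $y$ satisfies some $q\in Q$ that decides "$m\in\tau$" in agreement with $h(y|a)$. Indeed, if $m\in h(y|a)$, use the definition of $h$. Otherwise use any deciding $q\in Q$ that $y$ satisfies.

Conjoin $p'$, $q$, and whichever of "$m\in h(x|a)$" and its negation holds of $y$. This condition forces $\tau$ and $h(x^G|a)$ to agree at $m$. Hence $\Gamma\Vdash\tau=h(x^G|a)$. ∎

By CH, any given parameter lies in some $H\prec H(\chi)$ with $|H|=\aleph_1$ and $H^\omega\subseteq H$. Such an $H$ contains all hereditarily countable sets. Moreover $\alpha=H\cap\omega_2$ is an ordinal, and
$$\mathbb P\cap H=\mathbb P_\alpha. \tag{3}$$

**Lemma 3.6.** $\mathbb P$ preserves cardinals, and the following hold in $V[G]$.

1. $\mathfrak d=\mathfrak c=\aleph_2$.
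2. The sequence $\langle c_\beta:\beta<\omega_1\rangle$ is $n$-Luzin.
3. Every subset of $\omega$ contains, or is disjoint from, an infinite set in $V$.

*Proof.* Let $A$ be a maximal antichain, and take $H\ni A$ as in (3). Given $p$, take $\rho\in\mathbb P_\alpha$ from Lemma 3.3. By elementarity $\rho$ is compatible with some $q\in A\cap H$. Then $\rho\wedge q$ is compatible with $p$. Hence $A\subseteq H$. So $\mathbb P$ is $\aleph_2$-cc, and being proper it preserves cardinals.

(1) By Lemma 3.5, every real has the form $h(x^G|a)$ for one of $\aleph_2$ pairs $(h,a)\in V$. Thus $\mathfrak c\le\aleph_2$, and any $\aleph_1$ reals lie in some $V[x^G|\gamma]$ with $\gamma<\omega_2$. By Corollary 3.4 they do not form a dominating family.

(2) Let $\dot U$ name a dense open subset of $(2^\omega)^n$. By Lemma 3.5, densely many $q$ force $\dot U=U(x^G|a_q)$ for some open assignment $U$. By equivalence (2), such a $q$ entails that $U(x)$ is dense.

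Take a frame for $q$ with $U\in M$. For every good $x$, the set $U(x)$ is dense open and coded in $M[x]$. Hence $\Gamma\le q$ forces $c_t\in\dot U$ for all $t\in[\omega_1\setminus\delta]^n$.

(3) Suppose $q\Vdash\tau=h(x^G|a_q)$, and take a frame for $q$ with $h\in M$. The Borel set $B$ of generic points is coded in $V_\delta$. Over $V_\delta$, the name $\dot x$ is forced to be a point of $B$ admissible over $V_\delta$.

Apply Corollary 2.3 with $W=V_\delta$, taking the Cohen sequence $d$ generic over $V$. We obtain an infinite $A\in V_\delta$ and a point $x\in B\cap V_\delta[d]$, admissible over $V_\delta$, with $A\subseteq h(x)$ or $A\cap h(x)=\emptyset$.

The tail $\langle c_\beta:\beta\ge\delta\rangle$ is generic over $V_\delta[d]$. So $x$ is good, and by Fact 2.1 it is admissible over $V$. Thus $x$ realizes
$$q\wedge\text{“}A\subseteq h(x)\text{ or }A\cap h(x)=\emptyset\text{”}.$$
This extension of $q$ forces the required statement about $\tau$. ∎

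## 4. Putting one real into $\aleph_1$ families

Fix a frame on $a$, an ordinal $\alpha\in a$, and a good $z\in X_{a\cap\alpha}$. Put $\mathbb A=\mathbb B_{\alpha+1}/z$.

An element $e\in\mathbb A$ is a *fork with stem $s$* if $e\le[\![s\subseteq\dot x_\alpha]\!]$ and $e\wedge[\![s^\frown k\subseteq\dot x_\alpha]\!]\in\mathbb A$ for infinitely many $k$. The stem $s(e)$ is unique. By (Q2), forks are dense in $\mathbb A$.

If $e'\le e$ are forks, then $s(e')$ extends $s(e)$. Put
$$\Delta(e,e')=\operatorname{ran}s(e')\setminus\operatorname{ran}s(e).$$

A *task* is a tuple $(e,D,\dot U,t)$ in which:

- $e$ is a fork;
- $D\in M$ is dense open in $\mathbb B_{\alpha+1}$;
- $\dot U\in M$ is a $\mathbb B_{\alpha+1}$-name for a dense open subset of $(2^\omega)^n$;
- $t\in[\omega_1\setminus\delta]^n$.

A *block* for this task is a nonempty set $\Delta(e,e')$, where $e'\le e$ is a fork in $D$ and $e'\le[\![O\subseteq\dot U]\!]$ for some box $O\ni c_t$.

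A set $C\subseteq\omega$ *serves* the task if it contains blocks for it with arbitrarily large minima. It is *rich for $z$* if it serves every task.

For each $t$ there are only countably many tasks. The statement that $C$ serves all of them is a Borel statement about $(z,C)$, coded in $V$.

**Lemma 4.1 (steering).** Let $y,K,z$ be as in Lemma 3.2, with $\alpha\in a$, and let $C\in K$ be rich for $z$. Then a further Cohen extension contains a good $x\in X_a$ extending $z$ such that $y\cup x$ is admissible and $\operatorname{ran}x_\alpha\subseteq^*C$.

*Proof.* Fix a fork $e_0$. Force over $K$ with the countable poset of forks $e\le e_0$ such that $\Delta(e_0,e)\subseteq C$.

By richness, the generic filter meets each dense open $D\subseteq\mathbb B_{\alpha+1}$ in $M$. By (Q1) it gives a generic point $z'=z\cup\{(\alpha,x_\alpha)\}$, and $\operatorname{ran}x_\alpha\subseteq^*C$.

Richness also shows that, for every $\dot U$ and $t$ occurring in a task, densely many conditions put $c_t$ into $\dot U$. Thus $z'$ is good.

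Finally, below any condition $e$, the value $x_\alpha(|s(e)|)$ can be made arbitrarily large. So $x_\alpha$ is unbounded over $K$. Apply Lemma 3.2 at $\alpha+1$ to the admissible sequence $y\cup\{(\alpha,x_\alpha)\}$. ∎

In $V[G]$, call $\mathcal K\subseteq[\omega]^\omega$ *ample* if it is closed under infinite almost subsets and has the following property. For every frame from $V$ on a set $a$, every $\alpha\in a$, and every good $z\in X_{a\cap\alpha}$, some member of $\mathcal K$ is rich for $z$.

**Proposition 4.2.** In $V[G]$, any $\aleph_1$ ample families have a common member.

*Proof.* Let $\langle\dot{\mathcal K}_\xi:\xi<\omega_1\rangle$ be names forced to be ample. Take $H$ as in (3) containing this sequence, and put $\alpha=H\cap\omega_2$. We show that $\operatorname{ran}x^G_\alpha$ is forced into every $\dot{\mathcal K}_\xi$.

Fix $\xi$ and a condition $p$ with $\alpha\in a=a_p$. Take a frame for $p$. The condition $\Gamma_\alpha$ forces that $x^G|(a\cap\alpha)$ is good. By ampleness and Lemma 3.5, there are $q\le\Gamma_\alpha$ and a Borel function $h$ such that
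$$q\Vdash\text{“}h(x^G|a_q)\in\dot{\mathcal K}_\xi\text{, and this set is rich for }x^G|(a\cap\alpha)\text{”}.$$

The parameters of this assertion are $\mathbb P$, $\dot{\mathcal K}_\xi$, the Cohen sequence, the set $a\cap\alpha$, and the hereditarily countable renamed frame. In the renamed frame, the coordinate $\alpha$ is just $\operatorname{otp}(a\cap\alpha)$. All these parameters lie in $H$. So we may take $q\in H$, and then $a_q\subseteq\alpha$.

Let $y$ realize $q$. Then $z=y|(a\cap\alpha)$ is good. Applying equivalence (2) separately for each $t$ shows that $h(y)$ is rich for $z$. Lemma 4.1 now gives a realization of
$$p\wedge q\wedge\text{“}\operatorname{ran}x_\alpha\subseteq^*h(x|a_q)\text{”}.$$
This extension of $p$ forces $\operatorname{ran}x^G_\alpha\in\dot{\mathcal K}_\xi$. ∎

The next lemma is where the number $n+1$ arises.

**Lemma 4.3.** Work in $V[G]$. Fix a frame, $\alpha$ and a good $z$ as above. Every groupwise dense family $\mathcal G$ has members $C_0,\dots,C_n$ such that each task is served by some $C_i$. If $n=1$, we can arrange that $C_0$ serves all but countably many tasks.

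*Proof.* Take countable elementary submodels $N_0\in N_1\in\dots\in N_{n+1}$ of a large $H(\theta)$. Let $N_0$ contain the frame, $\alpha$, $z$, $\mathcal G$ and the Cohen sequence. Put $\delta_i=N_i\cap\omega_1$.

By Lemma 3.6(2) and elementarity, if $t\subseteq\omega_1\setminus\delta_i$ and $|t|\le n$, then $c_t$ lies in every dense open subset of $(2^\omega)^{|t|}$ that belongs to $N_i$.

For $i\le n$, choose $C_i\in\mathcal G\cap N_{i+1}$ containing infinitely many intervals of every interval partition in $N_i$. To obtain it, take a single partition $\Pi$ such that, for each partition in $N_i$, almost every interval of $\Pi$ contains an interval of that partition. Then apply groupwise density to $\Pi$.

These sets have the following property.

> $(*)$ If $e$ is a fork, $E\in N_i$ is dense open in $\mathbb A$, and $k<\omega$, then some fork $e'\le e$ in $E$ satisfies $\emptyset\ne\Delta(e,e')\subseteq C_i\setminus k$.

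To see this, work in $N_i$. For each of the infinitely many possible $l$, choose a fork $e_l\in E$ below $e\wedge[\![s(e)^\frown l\subseteq\dot x_\alpha]\!]$. Since $\min\Delta(e,e_l)=l$, there is a partition in $N_i$ each of whose intervals contains some $\Delta(e,e_l)$. The choice of $C_i$ gives $(*)$.

Now fix a task $(e,D,\dot U,t)$. Since $|t|=n$, there is $i\le n$ with
$$t\cap[\delta_i,\delta_{i+1})=\emptyset .$$
We show that $C_i$ serves the task for any such $i$. Put $t_0=t\cap\delta_i$ and $t_1=t\setminus t_0$, and fix $k$.

For a box $O\subseteq(2^\omega)^{|t_1|}$, let $E_O$ consist of all $e'\in D\cap\mathbb A$ such that
$$e'\le[\![O_0\times O_1\subseteq\dot U]\!]\quad\text{for some boxes }O_0\ni c_{t_0}\text{ and }O_1\subseteq O .$$
This set is open in $\mathbb A$ and belongs to $N_i$.

It is also dense. Given $e''\in\mathbb A$, consider the boxes $O_0$ for which some $e'\le e''$ in $D\cap\mathbb A$ and some box $O_1\subseteq O$ satisfy $e'\le[\![O_0\times O_1\subseteq\dot U]\!]$. Their union is dense open, because $\dot U$ names a dense open set, and it is coded in $M[z]$. Since $z$ is good, it contains $c_{t_0}$.

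Let $Z$ be the union of all boxes $O_1$ for which there are a fork $e'\le e$ in $D$ and a box $O_0\ni c_{t_0}$ with
$$\emptyset\ne\Delta(e,e')\subseteq C_i\setminus k\quad\text{and}\quad e'\le[\![O_0\times O_1\subseteq\dot U]\!].$$
Applying $(*)$ to each $E_O$ shows that $Z$ is dense open. It belongs to $N_{i+1}$, and $t_1\subseteq\omega_1\setminus\delta_{i+1}$. Hence $c_{t_1}\in Z$. This gives a block for the task inside $C_i\setminus k$.

When $n=1$, the index $i=0$ works unless $t\subseteq[\delta_0,\delta_1)$. This excludes only countably many tasks. ∎

## 5. Proof of Theorem A

Work in $V[G]$. Lemma 3.6 gives the $n$-Luzin sequence and $\mathfrak d=\mathfrak c=\aleph_2$.

**$\mathfrak g_{n+1}=\mathfrak g_f=\aleph_2$.** If $\mathcal G$ is groupwise dense, Lemma 4.3 shows that the infinite sets covered by $n+1$ members of $\mathcal G$ form an ample family. Proposition 4.2 gives $\mathfrak g_{n+1}>\aleph_1$. Also $\mathfrak g_{n+1}\le\mathfrak g_f\le\mathfrak c$.

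**$\mathfrak g_n=\aleph_1$.** Identify each $c_\beta$ with a subset of $\omega$. For $\delta<\omega_1$ put
$$\mathcal G_\delta=\{X\in[\omega]^\omega:X\subseteq^*c_\beta\text{ for some }\beta\ge\delta\}.$$
Comeagerly many sets contain infinitely many intervals of a given partition. So each $\mathcal G_\delta$ is groupwise dense, by the Luzin property.

For infinite $X$, the $n$-tuples whose union almost contains $X$ form a meager set. By the $n$-Luzin property, there is $\delta$ such that $X$ is not covered by $n$ members of $\mathcal G_\delta$. Thus $\aleph_1\le\mathfrak g\le\mathfrak g_n\le\aleph_1$.

**FD and $\mathfrak u=\aleph_1$.** We follow the argument of [3]. Let $\mathcal F$ be a filter containing the cofinite sets, no finite-to-one image of which is the cofinite filter. Then for every interval partition, some member of $\mathcal F$ misses infinitely many intervals.

Let $\mathcal R=[\omega]^\omega\cap V$, which has size $\aleph_1$. For $R\in\mathcal R$, partition $\omega$ into intervals whose left endpoints are the points of $R\cup\{0\}$. Let $X^R$ be the union of those intervals that meet $X$. Put
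$$\mathcal I_R=\{X\in[\omega]^\omega:\omega\setminus X^R\in\mathcal F\}.$$
This family is closed under finite unions and infinite almost subsets.

It is groupwise dense. Given a partition $\Pi$, group the $R$-intervals into larger intervals, each containing an interval of $\Pi$. Some member of $\mathcal F$ misses infinitely many of the larger intervals. The union of the $\Pi$-intervals inside these belongs to $\mathcal I_R$.

Since $\mathfrak g_f>\aleph_1$, there is $X\in\bigcap_{R\in\mathcal R}\mathcal I_R$. Define the finite-to-one surjection
$$f_X(k)=|X\cap(0,k]|.$$
It is constant on each $R$-interval missing $X$. Hence $f_X[\omega\setminus X^R]\subseteq^*f_X[R]$, and so $f_X[R]\in f_X(\mathcal F)$.

For any $Y\subseteq\omega$, apply Lemma 3.6(3) to $f_X^{-1}[Y]$. It gives $R\in\mathcal R$ such that $f_X[R]$ is contained in $Y$ or disjoint from it. Thus $f_X(\mathcal F)$ is an ultrafilter with base $\{f_X[R]:R\in\mathcal R\}$.

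This proves FD. Taking $\mathcal F$ to be a nonprincipal ultrafilter gives $\mathfrak u=\aleph_1$. ∎

## 6. Proof of Theorem B

Let $n=1$ and work in $V[G]$. We use these standard facts about zero-dimensional separable metrizable spaces; see [12, 14].

- A space is Menger if and only if none of its continuous images in $\omega^\omega$ is dominating. In particular, spaces of size less than $\mathfrak d$ are Menger.
- The Menger property is preserved by continuous images, countable unions, $F_\sigma$ subsets, and products with compact spaces.
- A space is Scheepers if and only if none of its continuous images in $\omega^\omega$ is finitely dominating, that is, dominating after closure under finite maxima.

**Lemma 6.1.** If $T\subseteq[\omega]^\omega$ is Menger and closed under almost supersets, then $[\omega]^\omega\setminus T$ is ample.

*Proof.* The family $\mathcal G=[\omega]^\omega\setminus T$ is groupwise dense, as observed in [13]. Otherwise $T$ would contain all infinite unions of intervals of some partition, and these form a closed copy of the Baire space in $T$.

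Fix a frame, $\alpha$ and a good $z$. Take $C_0,C_1\in\mathcal G$ from Lemma 4.3. If $C_0$ is rich, we are done. Otherwise list the tasks not served by $C_0$ as $\tau_0,\tau_1,\dots$, each appearing infinitely often. All of them are served by $C_1$. We merge $C_0$ and $C_1$ into one rich member of $\mathcal G$.

For $Y\in T$, let $\varphi_Y(k)$ be the least $m$ such that $Y\cap[k,m)$ is contained in neither $C_0$ nor $C_1$. It exists because $Y\not\subseteq^*C_i$ for $i=0,1$. The map $Y\mapsto\varphi_Y$ is continuous.

For a task $\tau$ served by $C_0$, let $\varphi_\tau(k)$ be the least $m$ such that $C_0\cap[k,m)$ contains a block for $\tau$.

The set of all $\varphi_Y$ and $\varphi_\tau$ is the union of a Menger set and a set of size at most $\aleph_1<\mathfrak d$. It is therefore Menger, and so not dominating. Choose an increasing $g$ such that each of these functions is at most $g$ at infinitely many points.

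Choose an interval partition $\langle I_j:j<\omega\rangle$ such that every $[k,g(k))$ lies in a *double interval* $I_j\cup I_{j+1}$. We obtain two conclusions.

**(a)** If a set $Y$ meets each double interval in a subset of $C_0$ or a subset of $C_1$, then $Y\notin T$. Otherwise $\varphi_Y(k)>g(k)$ for all $k$.

**(b)** Each task served by $C_0$ has infinitely many pairwise disjoint blocks in $C_0$, each lying in a double interval.

For $\sigma\in2^{<\omega}$, recursively choose a block $u_\sigma\subseteq C_1$ for $\tau_{|\sigma|}$, and a finite interval $J_\sigma$ containing every double interval that meets $u_\sigma$. Choose them so far apart that no double interval meets two different $J_\sigma$.

For $v\in2^\omega$ put
$$C^v=\Bigl(C_0\setminus\bigcup_{\sigma\subseteq v}J_\sigma\Bigr)\cup\bigcup_{\sigma\subseteq v}u_\sigma .$$
On a double interval meeting some $u_\sigma$ with $\sigma\subseteq v$, this set is contained in $C_1$. On every other double interval it is contained in $C_0$. By (a), $C^v\in\mathcal G$. By construction, $C^v$ serves every $\tau_i$.

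Let $\tau$ be served by $C_0$, and fix blocks for it as in (b). If $C^v$ does not serve $\tau$, then almost all these blocks meet some $J_\sigma$ with $\sigma\subseteq v$. Each block meets at most one $J_\sigma$, and each $J_\sigma$ meets only finitely many blocks. Distinct branches $v$ share only finitely many $\sigma$. Therefore $C^v$ fails to serve $\tau$ for at most one $v$.

There are $\aleph_1$ tasks and $\aleph_2$ branches. So some $C^v$ is rich. ∎

By Proposition 4.2 and Lemma 6.1:

> $(**)$ The space $[\omega]^\omega$ is not the union of $\aleph_1$ Menger subsets, each closed under almost supersets.

The remaining deductions adapt the arguments of [13, 14, 16].

**Additivity.** Let $Y_\xi\subseteq\omega^\omega$ be Menger for $\xi<\omega_1$. Put
$$T_\xi=\{X\subseteq\omega:\exists y\in Y_\xi\ \forall^\infty k\ \ X\cap(k,y(k)]\ne\emptyset\}.$$
This is the projection of an $F_\sigma$ subset of $Y_\xi\times2^\omega$, so it is Menger. It consists of infinite sets and is closed under almost supersets.

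By $(**)$, some infinite $X$ lies in no $T_\xi$. No member of $\bigcup_\xi Y_\xi$ eventually dominates the function $k\mapsto\min(X\setminus(k+1))$. So a union of $\aleph_1$ Menger sets is never dominating.

Applying this to continuous images shows that such a union is Menger. Since $\operatorname{add}(\mathrm{Menger})\le\mathfrak d$, we get $\operatorname{add}(\mathrm{Menger})=\aleph_2$. Theorem A gives $\mathfrak g=\aleph_1$ and $\mathfrak b\le\mathfrak u=\aleph_1$.

**Menger implies Scheepers.** It suffices to show that a Menger set $Y$ of increasing functions is not finitely dominating. Choose an increasing $g$ such that $A_y=\{k:y(k)\le g(k)\}$ is infinite for every $y\in Y$. Let $\mathcal U$ be a nonprincipal ultrafilter with a base $\mathcal B$ of size $\aleph_1$.

For $R\in\mathcal B$, let $T_R$ consist of all $X\subseteq\omega$ for which there are $y\in Y$ and $m<\omega$ with this property: whenever $m\le k\le l$, and one of $k,l$ lies in $A_y$ and the other in $R$, the set $X$ meets $(k,l]$.

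Again $T_R$ is the projection of an $F_\sigma$ subset of $Y\times2^\omega$. It consists of infinite sets and is closed under almost supersets. By $(**)$, choose an infinite $X$ outside every $T_R$.

With $f_X$ as in Section 5, the set $f_X[A_y]\cap f_X[R]$ is infinite for all $y\in Y$ and $R\in\mathcal B$. Hence $f_X[A_y]\in f_X(\mathcal U)$. If $j=f_X(k)$ with $k\in A_y$, then $j\le k$, and so
$$y(j)\le y(k)\le g(k)\le g\bigl(\max f_X^{-1}\{j\}\bigr).$$
Thus a single function bounds $Y$ modulo the ultrafilter $f_X(\mathcal U)$. Consequently $Y$ is not finitely dominating. ∎
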